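\documentclass[12pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tl}{\underline{\theta}}
\newcommand{\tu}{\overline{\theta}}
\newcommand{\tb}{\breve{\theta}}

\title{\textbf{Embracing the Enemy: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal with limited influence over which of two parties governs does best by first opposing the more distant party and, once he has governed, supporting him in return for moderation. This is the main result of Delgado-Vega and Schneider (2024). I give a short proof for all parameter values. It bounds the principal's loss by two affine functions of a single number, the distant party's share of office. One comparison then covers full embracing, partial embracing, and opportunism. The same construction delivers the first best whenever it is feasible.
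\end{abstract}

\textsc{JEL Codes:} C73, D72, D86

\textsc{Keywords:} Relational Contracts, Political Economy, Repeated Games

\begin{quote}
\emph{We have no eternal allies, and we have no perpetual enemies.}\\
\hspace*{\fill}Lord Palmerston
\end{quote}

\section{Introduction}

A centrist who cannot keep a radical party out of office forever has to decide how to treat it once it gets in. \citet{DS}, henceforth DS, answer this question for a principal (``she'') who can tilt a repeated contest between a \emph{friend} and an \emph{enemy} (both ``he''). If she can commit, she backs the friend until the enemy first wins. Afterwards, she backs the enemy whenever he has just governed. Whom she backs when the friend has just governed depends on how centrist she is.

This characterization, Propositions 3--5 of DS, is their main theorem. Their proof takes twelve lemmas. It first narrows the class of contracts by repeatedly shifting concessions between histories. It then proves optimality separately in three regimes, in one of them by solving Bellman equations and signing their derivatives. Three further constructions cover the first best.

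I prove the theorem by comparing an arbitrary contract directly with the candidate. Start from the enemy's first win and ask for what share of the future he holds office. If his share is \emph{smaller} than under the candidate, he earns less rent and must be compensated with policy, at the principal's expense. If it is \emph{larger}, he governs more often but cannot be made to concede more on average, which also costs her. The candidate is therefore optimal.

The cap on average concessions comes from summing one accounting identity over a spell in office. The same identity shows that the candidate is enforceable. The first best needs no new construction: I lower the rent from office until the candidate is exactly first best, and note that restoring the rent only relaxes incentives. The argument allows arbitrary history dependence and randomization, and it does not assume that an optimum exists.

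Section \ref{sec:model} sets out the model, Section \ref{sec:example} illustrates the argument, and Section \ref{sec:analysis} states the theorem. That section also recovers, with explicit thresholds, the result of DS that commitment is dispensable when rents are high or the principal is centrist (their Proposition 8). I do not revisit their other results without commitment. Section \ref{sec:implications} describes what all optimal contracts share. The Appendix contains the proofs, which invoke no result of DS.

\paragraph{Related Literature.} The only earlier proof I know of is that of DS. The model, thresholds, second-best contracts, and punishments below are theirs, as are two ideas that my proof builds on. The first is the exchange of office for policy in their Lemma 4; inequality \eqref{eq:A} is its aggregate form. The second is the use of the parties' constant-sum payoffs. DS derive the zero-slack case of identity \eqref{eq:id} when proving their Lemma 6, and they argue for a cap on average concessions when treating opportunism in their Lemma 12. What I add is the identity with slack, which yields the cap for every contract; the pairing of the two bounds; and the reduction for the first best.

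\citet{DGG} study self-enforcing compromise between two parties whose power evolves exogenously. \citet{DV} lets an interest group influence elections and compares exclusive with opportunistic agreements. Enforcement by the worst punishment follows \citet{Abreu}, and the name of the enforcement constraint follows \citet{Levin}. Summarizing a strategy by discounted time shares is the occupation-measure idea from constrained Markov decision processes \citep{Altman}.

\section{Model}\label{sec:model}

A principal $P$ and two parties, $F$ and $E$, interact in periods $t=1,2,\ldots$ They observe all past play and share a discount factor $\beta\in(0,1)$.

\paragraph{Stage Game.} The principal picks an endorsement $s_t\in[-m,m]$, where $0<m<1/2$. The \emph{leader} $k_t$ is then $E$ with probability $1/2+s_t$ and $F$ otherwise. The leader picks a policy $y_t\in[0,1]$. Write
\[
p:=\tfrac12+m,\qquad q:=\tfrac12-m
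\]
for a party's highest and lowest chance of leading.

\paragraph{Flow Payoffs.} Player $i$ earns $-|y_t-\theta_i|$, where the bliss points are $\theta_F=0$, $\theta_P=\theta\in[0,1/2)$, and $\theta_E=1$. The leader also earns a rent $b>0$. The parties' flow payoffs therefore always add up to $b-1$.

\paragraph{Solution Concept.} Except in Section \ref{sec:nocommit}, the principal can commit. A \emph{contract} is a strategy for her together with a subgame-perfect equilibrium of the game it induces between the parties. Mixing and public randomization are allowed. A contract is \emph{optimal} if it minimizes her \emph{loss},
\[
(1-\beta)\,\Ex\sum_{t\ge1}\beta^{t-1}|y_t-\theta|,
\]
and \emph{first best} if that loss is zero.

\subsection*{Preliminaries}

\paragraph{Implementable Contracts.} Under \emph{grim trigger}, the principal fully endorses the first deviator's opponent forever, and every leader picks his own bliss point. The deviator's continuation payoff is
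\[
\alpha:=\frac{qb-p}{1-\beta}.
\]
Let $\Ex_t$ and $\Prob_t$ condition on the history up to and including the draw of $k_t$. Let $v_t$ be the leader's expected discounted payoff at that point, and call $z_t:=v_t-b-\beta\alpha$ his \emph{slack}. His dynamic enforcement constraint (Lemma \ref{lem:dec}) is
\begin{equation}\label{eq:dec}
z_t\ge0.\tag{DEC}
\end{equation}

\paragraph{Thresholds.} With $A:=2\beta m(b+1)/(1-\beta)$, the thresholds of DS are
\[
\tl:=\beta pA,\qquad \tu:=(1-\beta p)A,\qquad \tb:=\beta q+(1-\beta)A .
\]
Throughout, $x^+:=\max\{x,0\}$.

\section{Example with full alignment}\label{sec:example}

When principal and friend agree on policy, one bound is enough.

\begin{proposition}[DS, Proposition 1]\label{prop:zero}
Let $\theta=0$. It is optimal to set $s=-m$ until the enemy first leads and $s=m$ ever after, with policies
\[
y_F=0,\qquad y_E=\Big(1-\frac{2\beta m(b+1)}{1-\beta q}\Big)^+ .
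\]
\end{proposition}

To see why, start at the enemy's first lead. Let $L$ be the discounted average policy from then on, which is also the principal's loss. Let $T$ be the enemy's discounted share of office. His average payoff is $L-1+bT$, so \eqref{eq:dec} says that $L+bT$ is at least some constant. Short of the first best, the principal can do no better than to make $T$ as large as possible and leave him no slack. Before his first lead she loses nothing, so she delays it as much as she can.

\section{Analysis}\label{sec:analysis}

\subsection{General Model: Commitment}

A single candidate $C^\ast$ covers all regimes. Its policies are
\begin{equation}\label{eq:policies}
y_F^\ast:=\min\{\theta,\tu\},\qquad
y_E^\ast:=1-\tu+\frac{\beta q\,(\tl-\theta)^+}{1-\beta q}.
\end{equation}
In the \emph{exclusion phase}, which ends when the enemy first leads, the endorsement is $-m$. In the \emph{embracing phase} that follows, it is $s_k^\ast$ if $k$ led last, where
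\begin{equation}\label{eq:endorse}
s_E^\ast:=m,\qquad
s_F^\ast:=\begin{cases}
m&\text{if }\theta\le\tl,\\[2pt]
m-2m\,\dfrac{y_F^\ast-\tl}{\tu-\tl}&\text{if }\theta>\tl.
\end{cases}
\end{equation}
Deviations are met with grim trigger. The next three propositions make up the theorem.

\paragraph{Embracing.} Below $\tu$, the friend can be brought all the way to $\theta$.

\begin{proposition}[DS, Proposition 3]\label{prop:embrace}
If $\theta<\tu$ and no first-best contract exists, then $C^\ast$ is an optimal contract. Moreover:
\begin{enumerate}
\item[(i)] $y_F^\ast=\theta$ and $y_E^\ast\in(\theta,1)$.
\item[(ii)] $s_F^\ast=m$ if $\theta\le\tl$ (full embracing), and $s_F^\ast\in(-m,m)$ otherwise (partial embracing). Both $s_F^\ast$ and $y_E^\ast$ are nonincreasing in $\theta$.
\item[(iii)] The enemy never has slack. The friend has slack in the exclusion phase. His constraint binds in the embracing phase exactly when $\theta>\tl$.\footnote{His slack in that phase is positive for $\theta<\tl$ and zero for $\theta\ge\tl$. At $\theta=\tl$ the constraint holds with equality, but deleting it would not help the principal. For $\theta>\tl$ it would.}
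\end{enumerate}
\end{proposition}

The new issue is that the largest share $T$ need no longer be best. Lemma \ref{lem:spell} supplies the missing bound: when $\theta>\tl$, no party concedes more than $\tu$ on average over a spell in office. Under $C^\ast$ the enemy already concedes $\tu$, so giving him more office buys no further moderation.

\paragraph{Opportunism.} From $\tu$ on, the friend reaches the cap as well.

\begin{proposition}[DS, Proposition 4]\label{prop:opp}
If $\theta\ge\tu$, then $C^\ast$ is an optimal contract. The principal fully endorses the friend in period $1$ and the previous leader in every later period. Policies are $y_F^\ast=\tu$ and $y_E^\ast=1-\tu$, and no leader has slack.
\end{proposition}

\paragraph{First-Best Contracts.} The remaining case is $y_E^\ast\le\theta$.

\begin{proposition}[DS, Proposition 5]\label{prop:fb}
A first-best contract exists if and only if $\theta\ge\max\{1-\tu,1-\tb\}$.
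\end{proposition}

\subsection{General Model: No Commitment}\label{sec:nocommit}

Without commitment, play must be a subgame-perfect equilibrium among all three players. Every such equilibrium is a contract, so the principal can at best match her commitment loss.

\begin{proposition}[cf.\ DS, Proposition 8]\label{prop:nc}
The path of an optimal commitment contract can be sustained without commitment if
\[
2\beta m(b+1)\ge1\qquad\text{or}\qquad 2m(1-2\theta)\le q\min\{\theta,\tu\}.
\]
\end{proposition}

The first condition holds for all large $b$, whatever $\theta$ is. Because $\tu>2\beta m$, the second holds for all $\theta$ near $1/2$, whatever $b$ is.

\section{Implications}\label{sec:implications}

\paragraph{Multiplicity.} DS speak of \emph{the} optimal contract, but the timing of concessions is not unique. Suppose $y_E^\ast>\theta$. In $C^\ast$, lower the enemy's first policy by $\beta p\eta$ and, if he leads again in the next period, raise that period's policy by $\eta$. For small $\eta>0$, no slack falls and the loss is unchanged.

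\paragraph{Common Features.} Exclusion and embracing do not depend on which optimum is selected. This follows from the equality cases of the proof.

\begin{proposition}\label{prop:all}
If no first-best contract exists, every optimal contract has the following features almost surely. The endorsement is $-m$ until the enemy first leads, and $m$ after each of his leads. After later leads by the friend, it is $m$ if $\theta\le\tl$ and $-m$ if $\theta\ge\tu$.
\end{proposition}

\section{Conclusion}

Once the enemy has governed, the principal's problem comes down to choosing his share of office. A larger share lets her pay him in rent instead of policy, and it stops helping when his concessions reach their cap. The proof relies on linear policy payoffs, which make the parties' game constant-sum. Curved payoffs would need a different argument.

\part*{Appendix}
\appendix

\paragraph{Notation.} The leader's \emph{concession} is $c_t:=|y_t-\theta_{k_t}|$. His chance of staying in office is $\rho_t:=\Prob_t(k_{t+1}=k_t)\in[q,p]$. Set $\varepsilon_{t+1}:=1$ if $k_{t+1}=k_t$, and $\varepsilon_{t+1}:=-1$ otherwise. A \emph{spell} is a maximal run of periods with the same leader.

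\section{Useful Lemmas}

\begin{lemma}\label{lem:dec}
Every contract satisfies \eqref{eq:dec}. Conversely, a pure plan of on-path play that satisfies \eqref{eq:dec} throughout is a contract when backed by grim trigger.
\end{lemma}

\begin{proof}
A leader who picks his bliss point from now on earns $b$ today. In each later period he earns $b$ with probability at least $q$, and at least $-1$ otherwise. He thus secures $b+\beta\alpha$. Under grim trigger, nobody responds to a party's choices, so bliss points are optimal. A deviation from the path then yields at most $b+\beta\alpha$.
\end{proof}

Define $D:=b+1-A$ and the affine function
\[
\kappa(\rho):=\beta p(b+1)-\beta(1-\rho)D .
\]
Then $\kappa(q)=\beta pA=\tl$ and $\kappa(p)=2\beta m(b+1)+\beta qA=\tu$. Also,
\begin{equation}\label{eq:order}
\tl<\tu\qquad\text{or}\qquad\theta<\tu .
\end{equation}
Indeed, $\tl\ge\tu$ forces $\beta p\ge1/2$ and, since $\kappa$ has slope $\beta D$, also $D\le0$. In that case $\tu=\kappa(p)\ge\beta p(b+1)>1/2>\theta$.

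\begin{lemma}\label{lem:id}
For every strategy profile and every real $b$,
\begin{equation}\label{eq:id}
\Ex_t c_t+z_t=\kappa(\rho_t)+\beta\,\Ex_t[\varepsilon_{t+1}z_{t+1}].
\end{equation}
\end{lemma}

\begin{proof}
Put $\underline v:=b+\beta\alpha$. Since $2\beta\alpha=\beta(b-1)/(1-\beta)-A$, the parties' values add up to $(b-1)/(1-\beta)=2\underline v-D$. The leader's value is $\underline v+z_t$, so his opponent's is $\underline v-D-z_t$. Applying this at $t+1$ gives
\[
\underline v+z_t=b-\Ex_tc_t+\beta\big(\underline v-(1-\rho_t)D+\Ex_t[\varepsilon_{t+1}z_{t+1}]\big).
\]
Now use $b-(1-\beta)\underline v=\beta p(b+1)$.
\end{proof}

\begin{lemma}\label{lem:spell}
Let $\tl<\tu$. In any contract, if a spell starts at $t$ and the next one starts at $\sigma$, then
\[
\Ex_t\sum_{j=t}^{\sigma-1}\beta^{j-t}(\tu-c_j)\ge0 .
\]
Equality requires $\rho_j=p$ throughout the spell, almost surely.
\end{lemma}

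\begin{proof}
Slacks are bounded, and $\sigma$ is almost surely finite because $p<1$. The event $\{j<\sigma\}$ is known once $k_j$ is drawn. Multiply \eqref{eq:id} at date $j$ by $\beta^{j-t}\mathbf 1\{j<\sigma\}$, take expectations, and sum over $j\ge t$. The slacks telescope:
\[
\Ex_t\sum_{j=t}^{\sigma-1}\beta^{j-t}\big(\kappa(\rho_j)-c_j\big)=z_t+\Ex_t[\beta^{\sigma-t}z_\sigma]\ge0 .
\]
As $\kappa$ is strictly increasing, $\kappa(\rho_j)\le\tu$, with equality only if $\rho_j=p$.
\end{proof}

\section{The Optimal Commitment Contract}\label{app:main}

\subsection*{Proof of Propositions \ref{prop:zero}--\ref{prop:fb}}

Because $(1-\beta q)\tu-\beta q\tl=(1-\beta)A$, definition \eqref{eq:policies} can be written as
\begin{equation}\label{eq:yE}
y_E^\ast=\max\Big\{1-\tu,\ 1-\frac{(1-\beta)A+\beta q\theta}{1-\beta q}\Big\}.
\end{equation}
Hence $y_E^\ast<1$, and $y_E^\ast\le\theta$ if and only if $\theta\ge\max\{1-\tu,1-\tb\}$.

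\paragraph{Step 1. The candidate is a contract if $y_E^\ast\ge\theta$.} By \eqref{eq:order}, there are two cases. Write $\rho_F:=1/2-s_F^\ast$.
\begin{itemize}
\item If $\theta\le\tl$, then $y_F^\ast=\theta<\tu$ and $\rho_F=q$.
\item If $\theta>\tl$, then $\tl<y_F^\ast\le\tu$. So \eqref{eq:endorse} gives $\rho_F\in(q,p]$ and $\kappa(\rho_F)=y_F^\ast$.
\end{itemize}
I claim that the enemy's slack is $0$, and that the friend's slacks in the exclusion and embracing phases are, respectively,
\begin{equation}\label{eq:slacks}
z^0=\frac{\tu-y_F^\ast}{1-\beta p},\qquad z^F=\frac{(\tl-\theta)^+}{1-\beta q}.
\end{equation}
With these values, \eqref{eq:id} in the three states reads
\[
1-y_E^\ast=\tu-\beta qz^F,\qquad
y_F^\ast+z^0=\tu+\beta pz^0,\qquad
y_F^\ast+z^F=\kappa(\rho_F)+\beta\rho_Fz^F .
\]
The first two hold by definition, and the third holds in each of the two cases. For a given plan, \eqref{eq:id} has only one bounded solution, since the supremum distance between two solutions is at most $\beta$ times itself. The claim follows. All three slacks are nonnegative, so Lemma \ref{lem:dec} applies.

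\medskip
In Steps 2 and 3, suppose $y_E^\ast>\theta$ and fix any contract. The principal's flow losses under $C^\ast$ are
\[
a_F:=\theta-y_F^\ast=(\theta-\tu)^+,\qquad a_E:=y_E^\ast-\theta .
\]
They satisfy $a_E>a_F$: either $a_F=0$, or $\theta>\tu>\tl$ and $a_E-a_F=1-2\theta$.

\paragraph{Step 2. Embracing phase.} Let $\tau$ be the date of the enemy's first lead, and write $\langle X\rangle:=(1-\beta)\Ex_\tau\sum_{t\ge\tau}\beta^{t-\tau}X_t$. Define
\[
T:=\langle\mathbf 1\{k=E\}\rangle,\qquad
L_+:=\langle(y-\theta)^+\rangle,\qquad
L_-:=\langle(\theta-y)^+\rangle .
\]
The principal's continuation loss is $L:=L_++L_-$. With $K:=1-\theta+(1-\beta)(b+\beta\alpha)$,
\begin{align}
L_+-L_-&\ge K-bT,\label{eq:A}\\
L_-&\ge a_F(1-T),\label{eq:B}\\
L_+&\ge a_ET\qquad\text{if }\theta>\tl.\label{eq:C}
\end{align}
Inequality \eqref{eq:A} is the enemy's \eqref{eq:dec} at $\tau$, because $(1-\beta)v_\tau=\langle y\rangle-1+bT$. Inequality \eqref{eq:B} is trivial if $a_F=0$. Otherwise $\theta-y_t=a_F+(\tu-c_t)$ whenever the friend leads, and \eqref{eq:B} follows by summing Lemma \ref{lem:spell} over his spells. Likewise, if $\theta>\tl$, then $y_t-\theta=a_E+(\tu-c_t)$ whenever the enemy leads, and summing over his spells gives \eqref{eq:C}. In both uses of the lemma $\theta>\tl$, so $\tl<\tu$ by Step 1.

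Let $T^\ast$ and $L^\ast$ be the values of $T$ and $L$ under $C^\ast$. There, \eqref{eq:A}--\eqref{eq:C} all hold with equality.

If $T\le T^\ast$, add twice \eqref{eq:B} to \eqref{eq:A}:
\begin{equation}\label{eq:low}
L\ \ge\ K-bT+2a_F(1-T)\ =\ L^\ast+(b+2a_F)(T^\ast-T).
\end{equation}
If $T>T^\ast$, then $\theta>\tl$, since otherwise $C^\ast$ already gives the enemy the largest possible share. Add \eqref{eq:B} to \eqref{eq:C}:
\begin{equation}\label{eq:high}
L\ \ge\ a_ET+a_F(1-T)\ =\ L^\ast+(a_E-a_F)(T-T^\ast).
\end{equation}
Either way, $L\ge L^\ast$.

\paragraph{Step 3. Exclusion phase.} The periods before $\tau$ have total weight
\[
W:=1-\Ex\beta^{\tau-1}=(1-\beta)\sum_{t\ge1}\beta^{t-1}\Prob(\tau>t).
\]
If there are any such periods, they form one spell of the friend. By the argument for \eqref{eq:B}, they contribute at least $Wa_F$ to the loss. The ex-ante loss is thus at least
\begin{equation}\label{eq:exante}
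Wa_F+(1-W)L^\ast,
\end{equation}
with equality under $C^\ast$. This expression strictly decreases in $W$, because $L^\ast=a_F+(a_E-a_F)T^\ast>a_F$. And $C^\ast$ maximizes $W$, because it attains the bound $\Prob(\tau>t)\le p^t$ for every $t$. So $C^\ast$ is optimal. Its loss is positive, so no first-best contract exists when $y_E^\ast>\theta$.

\paragraph{Step 4. First best.} Now suppose $y_E^\ast\le\theta$. By \eqref{eq:yE}, $y_E^\ast$ is continuous in $b$ and tends to $1$ as $b\downarrow-1$. It therefore equals $\theta$ at some $b'\in(-1,b]$. At $b'$, \eqref{eq:yE} gives $\tu\ge1-\theta>\theta$. So $y_F^\ast=\theta$, and \eqref{eq:order} holds even if $b'\le0$. The computation of slacks in Step 1 used $b>0$ only through \eqref{eq:order}. Hence the plan $C^\ast$ built for $b'$ always prescribes policy $\theta$ and has nonnegative slacks at rent $b'$.

Keep that plan and raise the rent to $b$. By the definitions of $z_t$ and $\alpha$, each slack changes by
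\[
(b-b')\sum_{j\ge1}\beta^j\big(\Prob_t(k_{t+j}=k_t)-q\big)\ge0 .
\]
By Lemma \ref{lem:dec}, the plan is a first-best contract. With Step 3, this proves Proposition \ref{prop:fb}.

\paragraph{Step 5. Reading off the regimes.} If $\theta\ge\tu$, then $\theta>\tl$ by \eqref{eq:order}. Thus $s_F^\ast=-m$, $y_E^\ast=1-\tu>\theta$, and $z^0=z^F=0$, which gives Proposition \ref{prop:opp}. Proposition \ref{prop:zero} is the case $\theta=0$ of Steps 3 and 4, where both plans have $s_F^\ast=m$.

For Proposition \ref{prop:embrace}, the policies, endorsements, and slacks are given by \eqref{eq:policies}, \eqref{eq:endorse}, \eqref{eq:yE}, and \eqref{eq:slacks}. It remains to see when deleting the friend's constraint would help. For $\theta\le\tl$ it would not, since Steps 2 and 3 never use it. For $\tl<\theta<\tu$, we have $L^\ast=K-bT^\ast>0$, and $T^\ast$ is below the largest share, $1-\beta q$. Without his constraint, the principal could set $s_F=m$, keep $y_F=\theta$, and demand the lowest $y_E\ge\theta$ that the enemy accepts. Her continuation loss would fall to $(K-b(1-\beta q))^+<L^\ast$.\qed

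\section{The Optimal No-Commitment Contract}

\subsection*{Proof of Proposition \ref{prop:nc}}

Both punishment schemes below are adapted from DS.

\paragraph{High rents.} Let every leader pick $\theta$ after every history. The principal starts with any endorsement. She then fully endorses the last leader if he picked $\theta$, and his opponent if he did not. She is always indifferent. Leading is worth $d$ more than not leading, where $d=b+2\beta md$. A deviation gains at most $1$ and costs $2\beta md=2\beta mb/(1-2\beta m)$. This cost is at least $1$ when $2\beta m(b+1)\ge1$.

\paragraph{Centrist principal.} Take the optimal plan from Appendix \ref{app:main}. First best or not, it has $s_E=m$ and $y_F=\min\{\theta,\tu\}$. Let $z$ be the smaller of the friend's two slacks.

A deviation by $P$ or $E$ triggers, immediately and forever, the stage equilibrium in which $s=-m$ and leaders pick their bliss points. Until that happens, each deviation by $F$ is followed by $s=m$ and $y_E=1$ until he next leads. The plan then resumes in the state where his slack is $z$. I check one-shot deviations.

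The friend's punishment value solves $w=p(-1+\beta w)+q(b+\beta\alpha+z)$, so $w=\alpha+qz/(1-\beta p)$. Since $\beta q<1-\beta p$, deviating yields at most $b+\beta\alpha+z$. Complying yields at least that much.

The enemy's deviation yields at most $b+\beta\alpha$, and he satisfies \eqref{eq:dec} on the path. Compared with leading on the path, leading during the friend's punishment gives him the same endorsement and a better policy. By the constant-sum property, it also gives him a weakly higher value when the friend returns. So he complies there too.

If the principal complies, her expected loss in each period is at most $q(\theta-y_F)+p(1-\theta)$, because the friend leads with probability at least $q$. If she deviates, it is at least $p\theta+q(1-\theta)$ in each period. The first is no larger than the second exactly when $2m(1-2\theta)\le qy_F$.\qed

\section{Implications}

\subsection*{Proof of Proposition \ref{prop:all}}

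By \eqref{eq:exante}, an optimal contract maximizes $W$, which forces $s=-m$ until the enemy leads. It also has $L=L^\ast$ almost surely, so \eqref{eq:low} and \eqref{eq:high} give $T=T^\ast$.

If $\theta\le\tl$, this share is the largest possible, which forces $s=m$ after $\tau$. If $\theta>\tl$, then $L=L^\ast$ and $T=T^\ast$ make \eqref{eq:C} an equality. By Lemma \ref{lem:spell}, $s=m$ after every lead by the enemy. For $t\ge\tau$ it follows that
\[
\Prob_\tau(k_{t+1}=E)\ge q+2m\,\Prob_\tau(k_t=E),
\]
with equality only if a lead by the friend at $t$ is followed by $s=-m$. When $\theta\ge\tu$, $C^\ast$ attains equality at every $t$. By induction, the enemy then leads at each date with at least his probability under $C^\ast$. So $T=T^\ast$ forces equality throughout.\qed

\begin{thebibliography}{9}

\bibitem[Abreu(1988)]{Abreu}
Abreu, D. (1988). ``On the Theory of Infinitely Repeated Games with Discounting.'' \emph{Econometrica} 56, 383--396.

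\bibitem[Altman(1999)]{Altman}
Altman, E. (1999). \emph{Constrained Markov Decision Processes}. Chapman \& Hall/CRC.

\bibitem[Delgado-Vega(2023)]{DV}
Delgado-Vega, \'A. (2023). ``Which Side Are You On? Interest Groups and Relational Contracts.'' Mimeo.

\bibitem[Delgado-Vega and Schneider(2024)]{DS}
Delgado-Vega, \'A. and J. Schneider (2024). ``Embracing the Enemy.'' arXiv:2406.09734. Result numbers refer to the revised version.

\bibitem[Dixit et~al.(2000)]{DGG}
Dixit, A., G. M. Grossman, and F. Gul (2000). ``The Dynamics of Political Compromise.'' \emph{Journal of Political Economy} 108, 531--568.

\bibitem[Levin(2003)]{Levin}
Levin, J. (2003). ``Relational Incentive Contracts.'' \emph{American Economic Review} 93, 835--857.

\end{thebibliography}

\end{document}
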